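\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\1{\mathbf{1}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\begin{document}
\title{Convergence to random traveling waves\\ in some multidimensional KPP problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a periodic medium, localized solutions of a KPP equation take the shape of the slowest pulsating wave. In a random medium of dimension two or more, the spreading speed is known to exist, but the shape of the front is an open problem. We solve it, in every dimension and without any weak disorder assumption, for a family of isotropic media. These consist of a finite range random background and an arbitrarily sparse Poisson collection of favorable patches of many sizes. We prove that there is exactly one traveling wave in each direction, up to time shifts, and that compactly supported solutions converge to it. Two features of the periodic theory are lost: no wave is faster than the spreading speed, and the delay of the front is an explicit power of the distance instead of a logarithm.
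\end{abstract}

\section{Introduction}

This paper deals with the equation
\begin{equation}\label{eq}
\partial_t u=\Delta u+r(x,\omega)\,g(u),\qquad x\in\R^d,\quad d\geq2,
\end{equation}
where the growth rate $r$ is a stationary random field, bounded between two positive constants. The function $g\in C^2([0,1])$ is of the KPP type:
$$g(0)=g(1)=0,\quad g'(0)=1,\quad g>0\text{ in }(0,1),\quad s\mapsto g(s)/s\text{ is nonincreasing}.$$
In particular $s-Cs^2\le g(s)\le s$. Solutions are strong solutions with values in $[0,1]$. A population which is initially localized invades the whole space, and we want to know what the invasion front looks like far from its starting point. Does it forget the initial datum and become a traveling wave, determined only by the direction and the medium?

We first recall what is known and define traveling waves. We then describe our media and state the results.

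\subsection{In periodic or one-dimensional media}

In a periodic medium, pulsating waves exist for a closed half-line of speeds \cite{BH,Wein}. On the line, Giletti \cite{Gil} and Hamel, Nolen, Roquejoffre and Ryzhik \cite{HNRR} proved that fast decaying solutions converge to the slowest one. The second paper also extends Bramson's logarithmic delay \cite{Bram}. For higher dimensions, see \cite{RRR} in the homogeneous case and \cite{Sha} in the periodic case. The paper \cite{Gil} also treats exponentially small perturbations of a periodic medium. It points to two problems, which are our starting point: the convergence of the profile in truly non periodic media, and the effect of such media on the delay.

For random media on the line, a notion of wave goes back to Matano \cite{Mat} and Shen \cite{Shen}. Such waves were constructed in \cite{NolRyz,Nad,Zla12}, and the position of the KPP front was studied in \cite{CD,DS}. The proofs use the number of intersections of two solutions, or ordinary differential equations, and neither is available when $d\ge2$. In that case the spreading speed exists \cite{LT,Zla22}, but the description of the front has remained open (see for instance \cite{Eng}). Multidimensional transition fronts were studied in \cite{AHLTZ} for localized perturbations of a homogeneous medium. To our knowledge, no convergence to a traveling wave has been proved for a KPP equation in a stationary random medium with $d\geq 2$.

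We write $\tau_x\omega$ for the medium seen from $x$, so that $r(y,\tau_x\omega)=r(x+y,\omega)$. The \emph{arrival time} of a solution $u$ is
$$T_u(x)=\inf\{t\ |\ u(t,x)\geq 1/2\}.$$

\begin{defi}\label{def}
In a given medium, a \textbf{traveling wave} with direction $e\in\mathbb S^{d-1}$ and speed $c\in(0,+\infty]$ is an entire solution $0<U<1$ such that $T_U$ is finite and
$$T_U(x)=\frac{x\cdot e}{c}+o(|x|)\quad\text{as }|x|\to\infty .$$
A \textbf{random traveling wave} is a measurable family $W(t,x;\omega)$ of traveling waves with a deterministic direction and speed, increasing in $t$, such that almost surely $W(0,0;\omega)=1/2$ and
\begin{equation}\label{stat}
W(t,y;\tau_x\omega)=W(t+T_W(x),x+y;\omega)\quad\text{for all }t,x,y.
\end{equation}
\end{defi}

\begin{rmq}
Identity \eqref{stat} says that the profile around $x$, when the front gets there, is a fixed function of the medium seen from $x$. If the medium is periodic and $x$ is a period, it is the relation which defines pulsating waves. The first part of the definition is deliberately weak, which makes our uniqueness statement stronger.
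\end{rmq}

\subsection{In multiscale patchy media}

We start from a \emph{background} $b(x,\omega)$, with $0<b_-\le b\le b_+$. We assume that $b(x)$ is a fixed measurable function, invariant under $O(d)$, of the configuration seen from $x$ in $B(x,1)$ of a (possibly marked) homogeneous Poisson process $\Pi_0$. Constants are allowed. The patches have a growth rate $\gamma$ such that
\begin{equation}\label{H}
\text{either}\quad b\text{ is constant and }\gamma>2b,\qquad\text{or}\quad\gamma\ge 6b_+ .
\end{equation}
Fix $\alpha\ge40d^2$ and a large number $K$, and let $R_j=K^j$. Let $\Pi_j$, $j\geq1$, be Poisson processes in $\R^d$ with intensities $R_j^{-\alpha}$, independent of each other and of $\Pi_0$. Let $Z_j$ be the set of points of $\Pi_j$ with no other point of $\Pi_j$ within distance $R_j^8$. The \emph{patches of generation $j$} are the closed balls $\overline B(z,R_j)$, $z\in Z_j$. We set
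$$r=\gamma\ \text{ on the patches},\qquad r=b\ \text{ elsewhere}.$$
This is a multiscale Boolean model (compare \cite{Gou}) with a hard core rule. It is ergodic and its law is invariant under isometries. The patches fill a volume fraction $O(K^{d-\alpha})$, which is as small as we like. All three theorems hold for $K\geq K_0(d,g,b_\pm,\gamma,\alpha)$.

\begin{thm}\label{th:wave}
There is a deterministic $c^*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item[(i)] Almost surely, every traveling wave, whatever its direction, has speed $c^*$.
\item[(ii)] For each $e\in\mathbb S^{d-1}$, there is a random traveling wave $W_e$ with direction $e$. Almost surely, every traveling wave with direction $e$ is a time shift of $W_e$.
\end{enumerate}
\end{thm}

Our main result is that these waves describe the Cauchy problem. Its solutions are extended by $0$ before the initial time.

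\begin{thm}\label{th:cv}
Let $0\le u_0\le1$ be continuous, compactly supported and not identically zero, and let $u$ be the associated solution. Then, for every $\rho>0$,
$$\sup_{t\in\R,\ |y|\le\rho}\big|u(T_u(x)+t,x+y;\omega)-W_{x/|x|}(t,y;\tau_x\omega)\big|\longrightarrow0$$
in probability as $|x|\to\infty$.

Moreover, fix $e$ and let $u^a$ be the solution with datum $u_0(\cdot-a)$. Almost surely, $u^a(T_{u^a}(0)+t,y)$ converges to $W_e(t,y)$ as $|a|\to\infty$ and $a/|a|\to-e$, uniformly in $t$ and locally uniformly in $y$.
\end{thm}

By \eqref{stat}, the first statement says that $u(t,\cdot)$ is close, around $x$ and for all times, to $W_{x/|x|}(t-m(x),\cdot\,;\omega)$, where $m(x)=T_u(x)-T_{W_{x/|x|}}(x)$. This is the form which the convergence takes in \cite{Gil}. We also obtain the order of the delay.

\begin{thm}\label{th:delay}
Let $u$ be as above and $\chi=\dfrac{\alpha-d-1}{\alpha+d-1}$. Then
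$$\lim_{M\to\infty}\ \liminf_{|x|\to\infty}\ \P\Big(M^{-1}|x|^\chi\le T_u(x)-\frac{|x|}{c^*}\le M|x|^\chi\Big)=1 .$$
\end{thm}

The mechanism is the following. Under \eqref{H}, the best way to reach a distant point is to send a very small population quickly to a large patch, and to let it grow there. In a patch of radius $R$ the growth rate is $\gamma-O(R^{-2})$, so that using it to cover a distance $L$ costs a delay of order $L/R^2$. A deviation by an angle $1/R$ costs as much. A cone of length $L$ and aperture $1/R$ contains such a patch when $L^dR^{1-d}\approx R^\alpha$, and this gives $\chi$. At infinitely many scales, one patch is so well placed that every solution coming from the direction $-e$ has to use it. During the long growth in that patch, a solution loses all memory of its past except for a time shift.

Several ingredients have antecedents. The factor $2$ in \eqref{H} is the threshold found in \cite{NRRZ} for a single patch, and our regime corresponds to the failure of the velocity condition of \cite{CD,DS}. Our speed $c^*$ is the top of the spectrum divided by the Lyapunov exponent at that energy. In one-dimensional almost periodic media this ratio is the upper bound for the speeds of fronts \cite{NadRos,LXZZ}. Long stays in a favorable region are the pinning effect of Sznitman \cite{SznB}, and the first two steps of Section~\ref{s:lin} follow the scheme of \cite{Szn96}. The angle estimates of Section~\ref{s:geo} are modelled on those for geodesics in \cite{HN}.

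\begin{rmq}
We do not treat general random media. The proof uses isotropy, the gaps between the radii, and the large contrast \eqref{H}. In particular it says nothing about the regime in which the velocity condition holds. The values $40d^2$ and $8$ are not optimized.
\end{rmq}

\section{Some preliminaries}

We write $B_x=B(x,1)$. Let $O_j$ be the union of the patches of generation at most $j$ (with $O_0=\emptyset$, $R_0=1$), and $O^j$ the union of those of generation at least $j$. Put $v_-=\gamma-b_+$, $v_+=\gamma-b_-$ and
$$V=\gamma-r,\qquad V_j=(\gamma-b)\1_{\R^d\setminus O_j},\qquad H_j=-\Delta+V_j .$$
Thus $0\le V\le V_j\le v_+$, and $V=V_j$ outside $O^{j+1}$. Let $\Lambda_1<\Lambda_2$ be the first two Dirichlet eigenvalues of the unit ball, and
$$\eps_j=\Lambda_1R_j^{-2},\qquad L_j=R_j^{(\alpha+d-1)/d},\qquad E_j=L_jR_j^{-2}=L_j^\chi,\qquad A=12d+24 .$$
Our choice of $\alpha$ ensures that $R_j^{A+1}\le E_j$.

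Fix $\rho_0\ge1$. The class $\mathcal S$ consists of two kinds of solutions:
\begin{itemize}
\item entire solutions $0<u<1$ with $T_u(0)>-\infty$;
\item solutions \emph{with source $a$}, which start at some time $t_0$ from a continuous datum $0\le u_0\le1$, supported in $B(a,\rho_0)$, with $\int u_0\ge1/\rho_0$.
\end{itemize}
We often write $T$ for $T_u$. The constants $C,c>0$ may depend on $d,g,b_\pm,\gamma,\alpha,\rho_0$, but not on $K$, on the generation or on $u\in\mathcal S$. Constants $C_K$ may also depend on $K$. We will enlarge $K$ finitely many times, and $\rho_0$ never enters these conditions.

\begin{lem}\label{l:basic}
Let $u\in\mathcal S$.
\begin{enumerate}
\item[(a)] $u(t+h,y)\ge e^{-Ch}u(t,x)$ whenever $h\ge3+|x-y|$.
\item[(b)] If $u(t,x)\ge\delta>0$, then $u(t',y)\ge1-\delta$ for all $t'\ge t+C_\delta(1+|x-y|)$. Hence $|T(x)-T(y)|\le C(1+|x-y|)$, and $0\le T(a)-t_0\le C$ if there is a source.
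\item[(c)] If $y\in O^j$, then $u(t,y)\le\exp\big((\gamma-\eps_j)(t-T(y))+CR_j\big)$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is a chain of parabolic Harnack inequalities. If there is a source and $t_0\le t\le t_0+1$, one first notes that $u(t,x)\le Cu(t_0+2,x)$, by $0\le rg(u)\le\gamma u$ and the formula for the heat kernel. Part (b) follows from (a) and comparison with $\partial_tu=\Delta u+b_-g(u)$, whose nontrivial solutions converge to $1$ on a linearly expanding ball \cite{AW}.

In (c), the point $y$ belongs to a closed ball of radius $R_j$ on which $r=\gamma$. By (a), $u\ge e^{-CR_j}u(t,y)$ on this ball at time $t+3+2R_j$. Let $\psi$ be its principal Dirichlet eigenfunction, with maximum $1$. Then $\theta(t)\psi$ is a subsolution if $\theta'=(\gamma-\eps_j)\theta-C\theta^2$. So $u$ reaches a fixed positive level at the center after a further time $(\gamma-\eps_j)^{-1}\log(1/u(t,y))+CR_j$, and (b) concludes.
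\end{proof}

\begin{lem}\label{l:poinc}
There is $c_0>0$, independent of $K$, such that with $\eta_j=c_0R_j^{-2}$, every cube $Q$ of side $8R_j$ satisfies
$$4\eta_j\int_Q\phi^2\le\int_Q|\nabla\phi|^2+V_j\phi^2\qquad(\phi\in H^1(Q),\ j\geq0).$$
In particular $H_j\ge4\eta_j$.
\end{lem}

\begin{proof}
Since $Z_i$ is $R_i^8$-separated, at most one patch of generation $j$ meets $Q$, and the lower generations cover a volume at most $C\sum_{1\le i<j}(R_i^d+|Q|R_i^{-7d})\le CK^{-d}|Q|$. Hence $V_j\ge v_-$ on half of $Q$, and we apply the Poincar\'e inequality.
\end{proof}

We set $\gamma_j=\gamma-\eta_j$. We may assume that $c_0\le\gamma/2$, and we take $K$ so large that $\eps_{j+1}\le\eta_j/2$.

\begin{lem}\label{l:poisson}
Let $D$ be a convex body containing a ball of radius $R_i$. The expected number of points of $\Pi_l$ within distance $R_l$ of $D$, summed over $l\ge i$, is at most $C|D|R_i^{-\alpha}$. If $D$ contains a ball of radius $R_i^9$, then $\P(Z_i\cap D=\emptyset)\le\exp(-c|D|R_i^{-\alpha})$.
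\end{lem}

\begin{proof}
The $R_l$-neighborhood of $D$ has volume at most $(2R_l/R_i)^d|D|$, which gives the first claim. For the second, $D$ contains $c|D|R_i^{-8d}$ disjoint cubes of side $4R_i^8$. Independently and with probability at least $cR_i^{8d-\alpha}$, such a cube contains exactly one point of $\Pi_i$, which lies in the concentric cube of side $R_i^8$. This point belongs to $Z_i$.
\end{proof}

By the Borel--Cantelli lemma, almost surely,
\begin{equation}\label{dist}
\begin{aligned}
&\operatorname{dist}(x,O^j)=o(|x|)\ \text{ as }|x|\to\infty,\text{ for each }j,\\
&\operatorname{dist}(0,O^i)\ge R_i^{\alpha/d-1}=R_i^{1/d}E_i\ \text{ for large }i .
\end{aligned}
\end{equation}

\section{The linearized problem in a patchy medium}\label{s:lin}

Let $H$ be $H_j$, or any Schr\"odinger operator with potential in $[0,v_+]$ such that $H\ge4\eta_j$. For $0\le\eta\le2\eta_j$ define
$$\varphi_y=(H-\eta)^{-1}\1_{B_y},\qquad G(x,y)=\int_{B_x}\varphi_y=G(y,x).$$
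We write $G_j^\eta$ when $H=H_j$.

\begin{lem}\label{l:green}
The following hold.
\begin{enumerate}
\item[(i)] $|\nabla\varphi_y|\le C\varphi_y$. Hence $\varphi_y(x)$ is comparable to $G(x,y)$, and $\log G$ is $C$-Lipschitz.
\item[(ii)] $ce^{-C|x-y|}\le G(x,y)\le CR_j^2e^{-\sqrt{\eta_j}|x-y|}$.
\item[(iii)] $G(x,w)G(w,y)\le CR_j^2G(x,y)$.
\item[(iv)] $G(x,y)\le C\int_{\ell\le|w-x|\le\ell+1}G(x,w)G(w,y)\,dw$ if $1\le\ell\le|x-y|-2$.
\end{enumerate}
\end{lem}

\begin{proof}
Comparison with $-\Delta+v_+$ gives $\varphi_y\ge c$ on $B_y$. So $\Delta\varphi_y/\varphi_y$ is bounded, and the Harnack inequality and gradient estimates give (i) and the lower bound in (ii). Conjugation by $e^{\sqrt{\eta_j}|\cdot-y|}$ lowers the real part of the form of $H-\eta\geq2\eta_j$ by $\eta_j$, which gives the upper bound.

On $B_w$ we have $\varphi_y\ge cR_j^{-2}G(w,y)\varphi_w$. The maximum principle extends this outside $B_w$, whence (iii). For (iv), take a cutoff $\zeta$ equal to $1$ in $B(x,\ell)$ and to $0$ outside $B(x,\ell+1)$. Then $G(x,y)=\int\varphi_x\,(H-\eta)(\zeta\varphi_y)$, and $(H-\eta)(\zeta\varphi_y)$ is supported in the shell and bounded by $C\varphi_y$.
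\end{proof}

The aim of this section is the next estimate. The term $4\kappa\eta_j$ in it is what \eqref{H} provides.

\begin{prop}\label{p:green}
There are deterministic numbers $\lambda\in(0,\sqrt{v_+}]$ and $\kappa>0$, the latter independent of $K$, with the following property. Let $\mu=\lambda/\gamma$ and $\Theta=R_j^{A-3}+R_j^{-6}(|x|+|y|)$. Almost surely, for all large $j$ and all $x,y$,
\begin{align}
G_j^0(x,y)&\ge\exp\big(-(\lambda+CR_j^{-3})|x-y|-C\Theta\big),\label{G0}\\
G_j^{\eta_j}(x,y)&\le\exp\big(-(\mu\gamma_j+4\kappa\eta_j)|x-y|+C\Theta\big).\label{G1}
\end{align}
\end{prop}

\begin{proof}
Let $f^\eta=-\log G_j^\eta$. By the Feynman--Kac formula and H\"older's inequality, $f^\eta(x,y)$ is a concave function of the potential $V_j-\eta$. By Lemma~\ref{l:green}(iii) and subadditivity, the limit $\lambda_j(\eta)=\lim_{\ell\to\infty}\E f^\eta(0,\ell e)/\ell$ exists for $j\geq0$ and $0\le\eta\le2\eta_j$. It does not depend on $e$ and it is concave in $\eta$.

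\emph{Step 1: concentration.} Let $j\ge1$, $R=R_j$ and $\eta\le\eta_j$. We use Talagrand's inequality in the following form \cite[Corollary 4.7]{Led}. Let $f$ be a function of independent variables $\omega_Q$. Suppose that for each $\omega$ there are numbers $c_Q\geq0$, with $\sum c_Q^2\le\varsigma^2$, such that $f(\omega')\le f(\omega)+\sum c_Q\1_{\omega_Q\ne\omega_Q'}$ for all $\omega'$. Then $\P(|f-\E f|>s)\le Ce^{-cs^2/\varsigma^2}$.

Here $\omega_Q$ is the restriction of $\Pi_0,\dots,\Pi_j$ to the cube $Q$ of a tiling with side $R^8$. (Infinitely many cubes are allowed, by deleting the points of distant cubes and passing to the limit.) Changing $\omega_Q$ only affects $V_j$ in the $3R^8$-neighborhood $Q^+$ of $Q$. The derivative of $f^\eta(x,y)$ with respect to the potential is the density $\pi=\varphi_x\varphi_y/G(x,y)$. By concavity we can therefore take $c_Q=v_+\int_{Q^+}\pi$. Lemma~\ref{l:green} gives $\pi\le CR^2$, and concavity in $\eta$ gives
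$$\int\pi=-\partial_\eta f^\eta\le\frac{f^\eta-f^{\eta+\eta_j}}{\eta_j}\le CR^3(1+|x-y|).$$
Thus $\varsigma^2\le CR^{2A_1}(1+|x-y|)$ with $A_1=4d+3$. Note that $A-3=3A_1+12$.

\emph{Step 2: the mean.} Let $m(\ell)=\E f^\eta(0,\ell e)$. Subadditivity gives $m(\ell)\ge\lambda_j(\eta)\ell-C\log R$. Conversely, let $\ell\geq2$ and $|y|=2\ell+3$. Apply Lemma~\ref{l:green}(iv) around $0$, then around $y$, and bound the middle factor by $CR^2$:
$$f^\eta(0,y)\ge\min_{\ell\le|w|\le\ell+1}f^\eta(0,w)+\min_{\ell\le|w-y|\le\ell+1}f^\eta(y,w)-C\log(\ell R).$$
By isotropy, the Lipschitz bound and Step 1, each minimum has expectation at least $m(\ell)-CR^{A_1}\ell^{2/3}$. Hence $m(2\ell)\ge2m(\ell)-CR^{A_1}\ell^{2/3}$. Iterating and using Young's inequality, we get for all $\ell\geq0$
$$|m(\ell)-\lambda_j(\eta)\ell|\le CR^{A_1}(1+\ell)^{2/3}\le C(R^{A-3}+R^{-6}\ell).$$
Since $1+|x-y|\le R^6\Theta$, a deviation of $f^\eta(x,y)$ from its mean by $\Theta$ has probability at most $C\exp(-c\Theta R^{-2A_1-6})$. This is summable over $x,y\in\mathbb Z^d$ and $j$. So almost surely, for large $j$, for $\eta\in\{0,\eta_j\}$ and for all $x,y$,
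\begin{equation}\label{shape}
\big|f^\eta(x,y)-\lambda_j(\eta)|x-y|\big|\le C\Theta .
\end{equation}

\emph{Step 3: adding one generation.} Now let $j\ge0$, $R=R_{j+1}$ and $\eta\le2\eta_{j+1}$. Write $G=G_j^\eta$ and $G'=G_{j+1}^\eta$. For $z\in Z_{j+1}$, let $G^z$ correspond to the medium in which only the patch centered at $z$ is added to $O_j$. The resolvent identity and Lemma~\ref{l:green}(i) give, with sums over $Z_{j+1}$,
\begin{align*}
G'(x,y)&\le G(x,y)+e^{CR}\sum_zG(x,z)G'(z,y),\\
G'(z,y)&\le G^z(z,y)+e^{CR}\sum_{z'\ne z}G^z(z,z')G'(z',y),\\
G^z(z,w)&\le\big(1+e^{CR}G^z(z,z)\big)G(z,w)\le e^{CR}G(z,w).
\end{align*}
Let $\delta=R^{-5}$. By Lemma~\ref{l:green}(ii) and the $R^8$-separation,
$$\sum_zG(x,z)^\delta\le C,\qquad\sum_{z'\ne z}G(z,z')^\delta\le Ce^{-cR^2}.$$
As $G'$ is bounded and $R\geq K$ is large, we can iterate and obtain
$$G'(x,y)\le\sum_{n\ge0}e^{CRn}\sum_{z_1,\dots,z_n}G(x,z_1)G(z_1,z_2)\cdots G(z_n,y),$$
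where consecutive points $z_i$ are distinct. Each product is at most $(CR^2)^nG(x,y)$ by Lemma~\ref{l:green}(iii). We use this bound for the power $1-\delta$ of the product, and we sum the remaining power $\delta$. The result is $G'\le e^{CR}G^{1-\delta}$. Since also $G'\geq G$,
\begin{equation}\label{add}
0\le\lambda_j(\eta)-\lambda_{j+1}(\eta)\le CR_{j+1}^{-5}.
\end{equation}

\emph{Step 4: the slope at $\eta=0$.} There is $\eta_*\in(0,v_-)$ such that
$$s_0:=\frac{\sqrt{v_+}-\sqrt{v_--\eta_*}}{\eta_*}<\frac{\sqrt{v_-}}{\gamma}.$$
Indeed, in the first case of \eqref{H}, $s_0\to1/(2\sqrt{v_-})$ as $\eta_*\to0$, and $\gamma<2v_-$. In the second case we take $\eta_*=\gamma/2$ and use $2(1-\sqrt{1/3})<\sqrt{5/6}$. Let $5\kappa=\sqrt{v_-}/\gamma-s_0$.

Comparison with constant potentials and concavity on $[0,\eta_*]$ give $\sqrt{v_-}\le\lambda_0(0)\le\sqrt{v_+}$ and, for large $K$, $\lambda_0(0)-\lambda_0(\eta_1)\le s_0\eta_1$. For $j\geq1$ let $s_j=(\lambda_j(0)-\lambda_j(\eta_j))/\eta_j$. By \eqref{add} and concavity, $s_{j+1}\le s_j+CR_{j+1}^{-3}$ for $j\geq0$. Hence $s_j\le s_0+CK^{-3}$.

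Let $\lambda=\lim_j\lambda_j(0)$. Then $\lambda\ge\sqrt{v_-}-CK^{-5}$ and $0\le\lambda_j(0)-\lambda\le CR_j^{-5}$. For large $K$ we get $s_j\le\mu-4\kappa$, so that $\lambda_j(\eta_j)\ge\mu\gamma_j+4\kappa\eta_j$. Together with \eqref{shape}, this proves the proposition.
\end{proof}

\section{Spreading in a patchy medium}

We now turn these linear estimates into two bounds on arrival times. From here on $\omega$ satisfies \eqref{dist} and Proposition~\ref{p:green}. ``Large'' generations may depend on $\omega$ and $\rho_0$, but not on $u\in\mathcal S$. We set
$$c^*=1/\mu,\qquad C_1=1+2\Lambda_1\sqrt{v_+}/\gamma^2,\qquad c_1=2\kappa c_0/\gamma,$$
and we take $K$ so large that
\begin{equation}\label{K}
c_1K^2\ge4C_1 .
\end{equation}

\subsection{Reaching a patch}

\begin{lem}\label{l:upper}
For large $j$, $u\in\mathcal S$, $y\in\R^d$ and $z\in O^j$,
$$T(z)\le T(y)+(\mu+C_1R_j^{-2})|y-z|+C\big(R_j^A+R_j^{-3}(|y|+|z|)\big).$$
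\end{lem}

\begin{proof}
Let $R=R_j$ and $\ell_0=R^A+R^{-3}(|y|+|z|)$. If $|y-z|\le\ell_0$, Lemma~\ref{l:basic}(b) suffices. Otherwise divide the segment into $n$ pieces $[x_i,x_{i+1}]$ of equal length $\ell\in[\ell_0/2,\ell_0]$, with $x_0=y$ and $x_n=z$. For each piece $\Theta\le CR^{-3}\ell$. Let $p_i(t)=\int_{B_{x_{i+1}}}e^{-tH_j}\1_{B_{x_i}}$. By \eqref{G0} and \eqref{G1},
$$\int_0^\infty p_i\ge e^{-\lambda\ell-CR^{-3}\ell},\qquad
\int_{\mu\ell}^\infty p_i\le e^{-\eta_j\mu\ell}\,G_j^{\eta_j}(x_i,x_{i+1})\le e^{-\lambda\ell-4\kappa\eta_j\ell+CR^{-3}\ell}.$$
For large $j$ the second integral is less than half of the first. So there is $t_i\le\mu\ell$ with $p_i(t_i)\ge e^{-\lambda\ell-CR^{-3}\ell}$.

Suppose that $u\ge\theta$ on $B_{x_i}$ at some time, with $\theta\le e^{-\lambda\ell}$. For $0\le t\le t_i$ we have $\theta e^{\gamma t}\le1$, and
$$\theta\exp\Big(\gamma t-C\int_0^t\theta e^{\gamma s}ds\Big)\,e^{-tH_j}\1_{B_{x_i}}$$
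is a subsolution, in which the integral is at most $1/\gamma$. With Lemma~\ref{l:basic}(a), we find that after a time $t_i+5$,
$$u\ge\theta':=\theta\,e^{\gamma t_i-\lambda\ell-CR^{-3}\ell}\quad\text{on }B_{x_{i+1}}.$$
Since $\theta'\le\theta$, the argument can be repeated. It starts at time $T(y)+4$ with $\theta=e^{-\lambda\ell}$. At time $t=T(y)+4+5n+\sum t_i$ we obtain
$$\log u(t,z)\ge\gamma\sum t_i-(\lambda+CR^{-3})|y-z|-\lambda\ell .$$
By Lemma~\ref{l:basic}(c), $T(z)\le t-(\gamma-\eps_j)^{-1}\log u(t,z)+CR$. The terms in $\sum t_i$ have a negative total coefficient. Moreover $n\le CR^{-3}|y-z|$ and $\lambda/(\gamma-\eps_j)\le\mu+C_1R^{-2}$. The lemma follows.
\end{proof}

Fixing $z\in O^j$, letting $|y|\to\infty$ and then $j\to\infty$, we see that every $u\in\mathcal S$ satisfies
\begin{equation}\label{lin}
T(y)\ge-\mu|y|-o(|y|).
\end{equation}

\subsection{Where the population comes from}

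Fix $u\in\mathcal S$ and a large $j$. Let $\Sigma_j$ be $O^{j+1}$, together with the source $a$ if there is one. Define
$$F_j(y,x)=T(y)+(\mu+c_1R_j^{-2})|x-y|,\qquad \Delta_j(x)=R_j^A+R_j^{-3}|x|,$$
and $\widehat u(x)=\int_\R e^{-\gamma_jt}u(t,x)\,dt$. For $\Sigma\subset\Sigma_j$ let
$$\Phi_\Sigma=v_+\widehat u\,\1_{\Sigma\cap O^{j+1}}+\1_{a\in\Sigma}\,e^{-\gamma_jt_0}u_0 .$$

\begin{lem}\label{l:lower}
The function $\widehat u$ is finite, and the following hold with $G=G_j^{\eta_j}$.
\begin{enumerate}
\item[(i)] If $0\le w\le\widehat u$ and $(H_j-\eta_j)w\le\Phi$ in the sense of distributions, with $\Phi\geq0$, then $\int_{B_x}w\le C\int G(x,y)\Phi(y)\,dy$.
\item[(ii)] $\int G(x,y)\Phi_\Sigma(y)\,dy\le\exp\big(-\gamma_j\inf_{y\in\Sigma}F_j(y,x)+C\Delta_j(x)\big)$.
\item[(iii)] For every $x$ there is $y\in\Sigma_j$ with $F_j(y,x)\le T(x)+C\Delta_j(x)$.
\end{enumerate}
\end{lem}

We call such a point $y$ a \emph{predecessor of $x$ at level $j$}.

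\begin{proof}
Since $\eps_{j+1}\le\eta_j/2$, Lemma~\ref{l:basic}(c) gives
\begin{equation}\label{hat}
\widehat u(y)\le e^{CR_{j+1}-\gamma_jT(y)}\qquad\text{for }y\in O^{j+1}.
\end{equation}
By Lemma~\ref{l:basic}(a), $\widehat u(y)\le e^{C(1+|y-y'|)}\widehat u(y')$ for all $y,y'$. With \eqref{dist} and \eqref{lin}, this shows that $\widehat u(y)\le e^{\mu\gamma_j|y|+o(|y|)}$. On the other hand, by \eqref{G1}, $\varphi_x$ and $\nabla\varphi_x$ decay at an exponential rate strictly larger than $\mu\gamma_j$. We may therefore test the inequality in (i) against cutoffs of $\varphi_x$ and remove the cutoff. This proves (i).

Next, \eqref{G1} and $|y|\le|x|+|x-y|$ give
$$e^{-\gamma_jT(y)}G(x,y)\le\exp\big(-\gamma_jF_j(y,x)-\kappa\eta_j|x-y|+C\Delta_j(x)\big).$$
We use \eqref{hat} and integrate in $y$. For the source we use $|T(a)-t_0|\le C$. This proves (ii).

Finally, $\partial_tu\le\Delta u+(\gamma-V)u$ implies $(H_j-\eta_j)\widehat u\le\Phi_{\Sigma_j}$. By Lemma~\ref{l:basic}(b), $\widehat u\ge ce^{-\gamma_jT(x)}$ on $B_x$. So (iii) follows from (i) and (ii).
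\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wave}(i)]
Let $U$ be an entire solution with $T_U(y)=p\cdot y+o(|y|)$. By \eqref{lin}, $|p|\le\mu$. A predecessor $y_j$ of $0$ at level $j$ satisfies $T_U(y_j)+\mu|y_j|\le T_U(0)+CR_j^A$, and $R_j^A=o(|y_j|)$ by \eqref{dist}. Hence $|p|\ge\mu$.
\end{proof}

\section{Convergence in a patchy medium}

Fix a direction $e$. We construct an event $\mathcal E_k$, involving a patch of generation $k$, on which all solutions coming from the direction $-e$ are almost equal near the origin, up to time shifts. The symbols $o(\cdot)$ and $O(\cdot)$ now refer to $k\to\infty$, with all other parameters fixed. They are uniform over the solutions considered.

\subsection{Choice of the patch}\label{s:geo}

For $y\ne0$ let $\bar y=y/|y|$ and $\vartheta(y)=|\bar y+e|$. Let $q(y)=|y|+y\cdot e=|y|\vartheta(y)^2/2$, which is a convex function. The detour $D(y',y)=|y'-y|+|y|-|y'|$ satisfies
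\begin{equation}\label{detour}
D(y',y)\ge\tfrac12|y||\bar y-\bar y'|^2,\qquad\text{and}\qquad D(y',y)\le|y||\bar y-\bar y'|^2\ \text{ if }|y|\le|y'|/2,
\end{equation}
as one sees by projecting $y$ on the direction of $y'$.

Let $N\geq16$ be a constant to be chosen, and put
$$m_i=\sqrt N\,2^{|i-k|},\qquad\mathcal C=\{y\ |\ \vartheta(y)\le3N/R_k\}.$$
Let $\mathcal A_k$ be the event that, for every $i\ge k/2$ and every unit vector $\nu\in\mathcal C$, the set $Z_i$ meets the cylinder
$$\{x\ |\ m_iL_i\le x\cdot\nu\le2m_iL_i,\ \ |x-(x\cdot\nu)\nu|\le m_iL_i/R_i\}.$$
This cylinder has volume $cm_i^dR_i^\alpha$. It is enough to test cylinders of half the size, for $\nu$ in a net of mesh $1/(10R_i)$. By Lemma~\ref{l:poisson},
\begin{equation}\label{PA}
\P(\mathcal A_k^c)\le C\sum_i(NK^{|i-k|})^{d-1}e^{-cm_i^d},
\end{equation}
which tends to $0$ as $N\to\infty$, uniformly in $k$.

\begin{lem}\label{l:route}
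On $\mathcal A_k$, for large $k$, $u\in\mathcal S$, $y\in\mathcal C$ and $i\ge k/2$,
$$T(0)\le T(y)+(\mu+2C_1R_i^{-2})|y|+C_Km_iE_i+o(E_k),$$
where $C_K$ does not depend on $N$.
\end{lem}

\begin{proof}
Let $l_0=\lceil k/2\rceil$. Note that $m_{l_0}L_{l_0}=o(E_k)$, and that $m_lL_l$ and $m_lE_l$ are multiplied by at least $10$ from one generation to the next. If $|y|<5m_{l_0}L_{l_0}$, we use Lemma~\ref{l:basic}(b). Otherwise let $n$ be the largest $l\in[l_0,i]$ with $5m_lL_l\le|y|$, and pick $w_l\in Z_l$ in the cylinder of direction $\bar y$, for $l_0\le l\le n$.

By \eqref{detour}, the polygonal line $y,w_n,\dots,w_{l_0},0$ has length at most $|y|+C\sum_{l\le n}m_lE_l$. We apply Lemma~\ref{l:basic}(b) to its last leg, and Lemma~\ref{l:upper} to the others. Beyond $\mu$ times its length, the leg from $w_{l+1}$ to $w_l$ takes a time at most $C_Km_{l+1}E_{l+1}$. For the first leg this excess is at most $2C_1R_n^{-2}|y|+E_n$. If $n<i$, then $|y|<5m_{n+1}L_{n+1}$, so that it is at most $C_Km_{n+1}E_{n+1}$. Summing gives the result.
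\end{proof}

We also need some regions to be free of large patches. Let $C_2\geq1$ be a constant which depends on $K$ but not on $N$; its value will appear in the proof of Lemma~\ref{l:single}. For $i=k+n\ge k$, define the convex body
$$P_i=\{y\ |\ |y|\le C_2m_iN^{-2}(2/K)^{2n}L_i,\ \ q(y)\le C_2m_i4^nE_i\}.$$
For large $k$ it contains $B(0,R_i^9)$. The component of $y$ orthogonal to $e$ has squared length at most $2|y|q(y)$, so that
$$|P_i|\le C_K\,m_i^dN^{-d-1}4^{dn}K^{-(d+1)n}R_i^\alpha .$$
Let $\mathcal B_k$ be the event that, for all $l\ge i\ge k$, no point of $\Pi_l$ lies within distance $R_l$ of $P_i$. By Lemma~\ref{l:poisson}, $\P(\mathcal B_k^c)\le C_KN^{-1-d/2}$, provided that $K^{d+1}\geq2\cdot8^d$.

We now fix $N$ such that $\P(\mathcal A_k\cap\mathcal B_k)\ge1/2$ for large $k$, and $C_2N^{-3/2}\le1/4$. We set $\Gamma=C_2N^{-3/2}/10$, so that
\begin{equation}\label{cone}
\mathcal C\cap B(0,2\Gamma L_k)\subset P_k .
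\end{equation}
Finally let $\sigma\in(0,\Gamma)$ be small. The event $\mathcal E_k$ is defined as $\mathcal A_k\cap\mathcal B_k$, with one modification: $\Pi_k$ has exactly one point $z$ within distance $R_k$ of $P_k$, and this point satisfies
$$\sigma L_k/2\le|z|\le\sigma L_k,\qquad\vartheta(z)\le1/R_k .$$
Then $B(z,R_k^8)\subset P_k$, so $z\in Z_k$. We denote its patch by $\mathcal P$.

The region allowed for $z$ has volume at least $c\sigma^dR_k^\alpha$, and $\mathcal A_k$ does not involve the points of $\Pi_k$ in $B(0,L_k)$. By the Poisson property, $\P(\mathcal E_k)\ge c\sigma^d\,\P(\mathcal A_k\cap\mathcal B_k)\geq c\sigma^d/2$. Moreover $\mathcal E_k$ depends only on the $\Pi_l$ with $l\ge k/2$. Kolmogorov's zero-one law therefore shows that
\begin{equation}\label{io}
\text{almost surely, $\mathcal E_k$ occurs for infinitely many $k$.}
\end{equation}

We say that $u\in\mathcal S$ is \emph{$k$-admissible} if it is a traveling wave with direction $e$, or if it has a source $a$ with $|a|\ge L_k$ and $\vartheta(a)\le N/R_k$. The next lemma shows that nothing competes with the patch $\mathcal P$.

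\begin{lem}\label{l:single}
Let $0<\beta<\Gamma/2$. If $\sigma$ is small enough and $k$ is large, then on $\mathcal E_k$ every $k$-admissible solution satisfies
\begin{equation}\label{one}
T(0)\le T(z)+\mu|z|+\beta E_k,
\end{equation}
and, for all $y\in\Sigma_{k-1}\setminus\mathcal P$,
\begin{equation}\label{two}
F_{k-1}(y,0)\ge T(0)+\Gamma E_k,\qquad F_{k-1}(y,z)\ge T(z)+\Gamma E_k .
\end{equation}
\end{lem}

\begin{proof}
Lemma~\ref{l:route}, with $y=z$ and $i=k-n_0$, bounds $T(0)-T(z)-\mu|z|$ by
$$2C_1K^{2n_0}\sigma E_k+C_K\sqrt N2^{n_0}E_{k-n_0}+o(E_k).$$
Taking $n_0$ large and then $\sigma$ small gives \eqref{one}. Write $F=F_{k-1}$, and call $y\in\Sigma_{k-1}\setminus\mathcal P$ a \emph{competitor} if $F(y,0)\le T(0)+E_k$.

\emph{Step 1: competitors belong to $\mathcal C$.} Let $y_{k-1}=0$ and let $y_k$ be a competitor. As long as $y_i$ is not the source, let $y_{i+1}$ be a predecessor of $y_i$ at level $i$. Let $\ell_l=|y_{l+1}-y_l|$ and $\mathcal L_i=\sum_{l<i}\ell_l\ge|y_i|$. Adding the defining inequalities,
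$$T(y_i)+\sum_{l=k-1}^{i-1}(\mu+c_1R_l^{-2})\ell_l\le T(0)+E_k+C\sum_{l=k}^{i-1}(R_l^A+R_l^{-3}\mathcal L_l).$$
For large $k$, the terms $CR_l^{-3}\mathcal L_l$ add up to at most $\frac12c_1\sum R_l^{-2}\ell_l$. Using \eqref{K}, we obtain
\begin{equation}\label{chain}
T(y_i)+(\mu+2C_1R_i^{-2})\mathcal L_i\le T(0)+2E_i .
\end{equation}

We claim that $\vartheta(y_I)\le N/R_k$ for some $I\geq k$. If $u$ has a source, then $T\ge t_0$, and \eqref{chain} is incompatible with \eqref{dist} for large $i$. So the sequence stops at $a$. If $u$ is a wave, then $T(y)=\mu\,y\cdot e+o(|y|)$ as $|y|\to\infty$, by Theorem~\ref{th:wave}(i). In that case \eqref{chain} and \eqref{dist} give $q(y_i)/|y_i|\to0$ as $i\to\infty$. The claim follows.

We now show, by downward induction from $i=I-1$ to $i=k$, that
\begin{equation}\label{angle}
|\bar y_i-\bar y_{i+1}|\le\delta_i:=2^{k-i}N/R_k .
\end{equation}
The previous steps of the induction ensure that $y_{i+1}\in\mathcal C$. Comparing \eqref{chain} with Lemma~\ref{l:route}, both at index $i+1$, gives
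$$D(y_{i+1},y_i)\le\mathcal L_{i+1}-|y_{i+1}|\le C'm_iE_i,$$
where $C'$ depends on $K$ but not on $N$. Suppose that \eqref{angle} fails. Then \eqref{detour} yields $|y_i|\le2C'm_iE_i/\delta_i^2$, and
$$q(y_i)\le|y_i|\big(|\bar y_i-\bar y_{i+1}|^2+\vartheta(y_{i+1})^2\big)\le2C'm_iE_i\,(1+9\cdot4^{i-k}).$$
With $C_2=20C'$, this means that $y_i\in P_i$. But $y_i\in O^i$ and $y_k\notin\mathcal P$, so this is excluded by $\mathcal E_k$. (For the same reason $y_i\neq0$.) Thus \eqref{angle} holds, and $y_k\in\mathcal C$.

\emph{Step 2: competitors satisfy \eqref{two}.} A competitor $y$ is not in $P_k$, so $|y|\ge2\Gamma L_k\geq2|z|$ by Step 1 and \eqref{cone}. By Lemma~\ref{l:upper} and \eqref{K},
$$F(y,z)-T(z)\ge3R_k^{-2}|y-z|-C(R_k^A+R_k^{-3}|y|)\ge2\Gamma E_k .$$
By \eqref{detour}, $D(y,z)\le16N^2\sigma E_k$. Hence, using \eqref{one},
$$F(y,0)\ge F(y,z)+\mu|z|-(\mu+1)D(y,z)\ge T(0)+\big(2\Gamma-\beta-16(\mu+1)N^2\sigma\big)E_k .$$
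This is at least $T(0)+\Gamma E_k$ for small $\sigma$.

\emph{Step 3: the other points.} For them the first inequality in \eqref{two} is obvious. It now holds for all $y\in\Sigma_{k-1}\setminus\mathcal P$, so any predecessor of $0$ at level $k-1$ lies in $\mathcal P$. Therefore $T(0)\ge T(z)+\mu|z|-o(E_k)$. If $y$ is not a competitor, it follows that
$$F(y,z)\ge F(y,0)-(\mu+c_1R_{k-1}^{-2})|z|\ge T(z)+(1-c_1K^2\sigma-o(1))E_k,$$
which completes the proof.
\end{proof}

\subsection{Growth inside the patch}

In this subsection and the next we work on $\mathcal E_k$, and we abbreviate
$$j=k-1,\quad R=R_k,\quad E=E_k,\quad\eps=\eps_k,\quad\eta=\eta_{j},\quad t_1=-E/\sqrt R .$$
Recall that $\eps\le\eta/2$. We also put $\Sigma=\Sigma_j\setminus\mathcal P$.

\begin{lem}\label{l:patch}
There is a constant $s>0$, independent of $\beta$ and $\sigma$, such that the following holds with $S=sL_k$. There are $\eps'\in[0,\eps]$ and a positive function $\psi$ on $\mathcal P$, which depend only on the medium, such that every $k$-admissible solution satisfies, after a time shift, $T(z)=O(E/R)$ and
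$$u(t,x)=(1+o(1))\,e^{(\gamma-\eps')t}\psi(x)\qquad\text{on }[-S,t_1]\times\mathcal P .$$
\end{lem}

\begin{proof}
We first shift time so that $T(z)=0$. Let $\rho=\Gamma E/(2\mu+2)$ and $B=B(z,\rho)$. Then $B\subset P_k$, so $B$ meets no other patch of generation at least $k$. It does not meet the support of $u_0$ either.

\emph{Step 1: reduction to a linear problem in $B$.} Fix $t\le0$, and let $w=\int_{-\infty}^{t+5}e^{-\gamma_jt'}u(t',\cdot)\,dt'$. The boundary term at $t+5$ has a favorable sign, so
$$(H_j-\eta)w\le v_+w\1_{\mathcal P}+\Phi_\Sigma .$$
By Lemma~\ref{l:basic}, $w\le e^{(\eta-\eps)t+CR}$ on $\mathcal P$, and $\int_{B_x}w\ge ce^{-\gamma_jt}u(t,x)$. Lemma~\ref{l:lower}, \eqref{G1} and \eqref{two} then give, for $x\in\overline B$,
$$u(t,x)\le e^{O(E/R)}\Big(e^{(\gamma-\eps)t-\mu\gamma_j|x-z|}+e^{\gamma_jt-\gamma_j\Gamma E/2}\Big).$$
Let $\xi=\mu\gamma\rho/2$ and $S_1=\xi/(3\eta)$. These are fixed multiples of $E$ and of $L_k$. For $-S_1\le t\le0$ we obtain
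\begin{equation}\label{inB}
u\le e^{\gamma t-\xi/2}\ \text{ on }\partial B,\qquad u\le e^{(\gamma-\eps)t+O(E/R)}\ \text{ in }B .
\end{equation}
Let $v$ solve $\partial_tv=\Delta v+rv$ in $B$, with $v=0$ on $\partial B$ and $v(-S_1)=u(-S_1)$. We have $r-Cu\le rg(u)/u\le r\le\gamma$. By \eqref{inB}, $\int_{-S_1}^{t_1/2}\sup_Bu\,dt=o(1)$. The comparison principle gives
\begin{equation}\label{uv}
u\le v+e^{\gamma t-\xi/2}\ \text{ for }-S_1\le t\le0,\qquad u\ge(1-o(1))\,v\ \text{ for }-S_1\le t\le t_1/2 .
\end{equation}

\emph{Step 2: a spectral gap.} Let $\eps'<\eps''$ be the first two Dirichlet eigenvalues of $-\Delta+V$ in $B$. Clearly $0\le\eps'\le\eps$. Let $\phi\in H^1_0(B)$, extended by $0$, satisfy $\int|\nabla\phi|^2+V\phi^2\le\Lambda_2R^{-2}\|\phi\|_2^2$. Apply Lemma~\ref{l:poinc} to the cubes of a tiling with side $8R_j$ which do not meet $\mathcal P$. It shows that the $L^2$ norm of $\phi$ outside $B(z,R+CR/K)$ is at most $CK^{-1}\|\phi\|_2$.

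Multiply $\phi$ by a cutoff equal to $1$ in this ball and to $0$ outside $B(z,R+R/\sqrt K)$. This decreases $\|\phi\|_2$ by at most $CK^{-1}\|\phi\|_2$, and increases $\|\nabla\phi\|_2$ by at most $CK^{-1/2}R^{-1}\|\phi\|_2$. The min-max principle gives $\eps''\ge(\Lambda_2-CK^{-1/2})R^{-2}$. So for large $K$,
$$\eps''\ge(1+c_2)\eps,\qquad c_2=(\Lambda_2-\Lambda_1)/(2\Lambda_1).$$

\emph{Step 3: the principal mode dominates.} Let $\psi$ be the principal eigenfunction, with $\psi(z)=1$. By the Harnack inequality, $\psi\ge e^{-CR}$ on $\mathcal P$. Write
$$e^{-\gamma t}v(t)=\theta e^{-\eps't}\psi+v^\perp(t),$$
with $v^\perp$ orthogonal to $\psi$. By \eqref{inB}, Step 2 and the $L^2$--$L^\infty$ bound for the heat semigroup,
$$\|v^\perp(t)\|_\infty\le\exp\big(\eps S_1-(1+c_2)\eps(t+S_1)+o(E)\big)\qquad\text{for }t\geq1-S_1.$$
Let $S=c_2S_1/(4+4c_2)$. For $t\ge-2S$ this bound is at most $\exp(-c_2\eps S_1/2+o(E))$, and $\eps S_1$ is a fixed multiple of $E$. As $u(0,z)\ge1/2$, \eqref{uv} yields $\theta\ge1/4$. Therefore
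$$u=(1+o(1))\,\theta e^{(\gamma-\eps')t}\psi\qquad\text{on }[-2S,t_1/2]\times\mathcal P .$$
Lemma~\ref{l:basic}(c) at $(t_1/2,z)$ gives $\log\theta\le CR+\eps|t_1|=O(E/R)$. A time shift of size $O(E/R)=o(|t_1|)$ removes the factor $\theta$.
\end{proof}

The quantity $\eta S/E=c_0K^2s$ is a constant which does not depend on $\beta$ or $\sigma$. We now fix $\beta<\Gamma/2$ such that $\gamma\beta E\le\eta S/4$, and then $\sigma$ as in Lemma~\ref{l:single}.

\subsection{From the patch to the origin}

\begin{prop}\label{p:same}
There is a sequence $\delta_k\to0$ such that, for large $k$ and on $\mathcal E_k$, any two $k$-admissible solutions $u$ and $\widetilde u$ satisfy
$$\sup_{t\in\R,\ |x|\le R_k}|u(t+h,x)-\widetilde u(t,x)|\le\delta_k\qquad\text{for some }h\in\R .$$
\end{prop}

\begin{proof}
Shift both solutions as in Lemma~\ref{l:patch}, and let $T=T_u$. There is $\delta=o(1)$ such that $w=(u-(1+\delta)\widetilde u)_+$ vanishes on $[-S,t_1]\times\mathcal P$. Where $w>0$ we have $g(u)/u\le g(\widetilde u)/\widetilde u$, the latter ratio being $1$ if $\widetilde u=0$. Hence, in the weak sense,
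\begin{equation}\label{w}
\partial_tw\le\Delta w+r\,\frac{g(\widetilde u)}{\widetilde u}\,w ,
\end{equation}
apart from an upward jump of at most $u_0$ at the initial time of $u$, if $u$ has a source.

Outside $O^k$, the coefficient in \eqref{w} is at most $\gamma-V_j$. Everywhere it is at most $\gamma-V_j+v_+$. By Lemma~\ref{l:basic}(b) and $g(1)=0$, there is a time $t_2=O(E/R)$ after which it is at most $b_-\le\gamma-V_j$ on $\mathcal P$. In other words, a saturated patch no longer amplifies $w$. To absorb the short interval $[t_1,t_2]$, let
$$\zeta(t)=\exp\big(-v_+\,|[t_1,t_2]\cap(-\infty,t]|\big)\ge e^{-o(E)},\qquad\widehat w=\int_\R e^{-\gamma_jt}\zeta(t)\,w(t,\cdot)\,dt .$$
Then $0\le\widehat w\le\widehat u$, and on $\mathcal P$ only the times before $-S$ produce a source term:
$$(H_j-\eta)\widehat w\le v_+\1_{\mathcal P}\int_{-\infty}^{-S}e^{-\gamma_jt}u\,dt+\Phi_\Sigma\le e^{-\eta S/2+o(E)}\1_{\mathcal P}+\Phi_\Sigma .$$
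The last inequality uses Lemma~\ref{l:basic}(c). For $|x|\le R$, Lemma~\ref{l:lower}, \eqref{G1} and \eqref{two} give
$$\int_{B_x}\widehat w\le e^{o(E)}\Big(e^{-\eta S/2-\mu\gamma_j|z|}+e^{-\gamma_j(T(0)+\Gamma E)}\Big).$$
By \eqref{one} and the choice of $\beta$, this is at most $e^{-\gamma_jT(0)-c'E}$ for some constant $c'>0$. Since $w$ is a nonnegative subsolution of $\partial_tw=\Delta w+\gamma w$ near $x$, the local maximum estimate yields
$$w(t,x)\le C\int_{t-1}^t\int_{B_x}w\le e^{\gamma_j(t-T(0))-c'E+o(E)} .$$
As $R^2=o(E)$, we get $u\le\widetilde u+o(1)$ for $|x|\le R$ and $t\le T(0)+R^2$. In particular $T_{\widetilde u}(0)\le T(0)+C$. By Lemma~\ref{l:basic}(b), $\widetilde u\ge1-o(1)$ for $|x|\le R$ and $t\geq T(0)+R^2$. So $u\le\widetilde u+o(1)$ on $\R\times\overline B(0,R)$, and we conclude by exchanging the two solutions.
\end{proof}

\subsection{Ending the proof}

\begin{proof}[Proof of Theorems \ref{th:wave}(ii) and \ref{th:cv}]
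Let $u_0^*$ be a small multiple of the principal Dirichlet eigenfunction of a large ball centered at $0$, so that $\Delta u_0^*+b_-g(u_0^*)\ge0$. Let $u^n$ be the solution with datum $u_0^*(\cdot+ne)$, shifted in time so that $T_{u^n}(0)=0$. It is nondecreasing in time, and it belongs to $\mathcal S$ if $\rho_0$ is large. We work on the almost sure event on which the previous results hold for all large integers $\rho_0$.

By Lemma~\ref{l:basic}(b), $u^n(t,x)$ tends to $0$ as $t\to-\infty$ and to $1$ as $t\to+\infty$, uniformly in $n$ and locally uniformly in $x$. By parabolic estimates, a subsequence converges to an entire solution $W$ with the same limits, and $W(0,0)=1/2$. By the strong maximum principle, $0<W<1$ and $W$ is strictly increasing in time.

Let $k$ be large and such that $\mathcal E_k$ occurs, and let $u$ be $k$-admissible. For large $n$, Proposition~\ref{p:same} applies to $u$ and $u^n$. The corresponding shifts stay at bounded distance from $T_u(0)$, by Lemma~\ref{l:basic}(b). In the limit, we get $|u(t+h,x)-W(t,x)|\le\delta_k$ on $\R\times B(0,R_k)$ for some $h$. Since $W(\cdot,0)$ is strictly increasing, $h-T_u(0)$ is small with $\delta_k$. Since $W$ is uniformly continuous, there are $\delta_k'\to0$, independent of $u$, such that
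\begin{equation}\label{final}
\sup_{t\in\R,\ |x|\le R_k}|u(T_u(0)+t,x)-W(t,x)|\le\delta_k' .
\end{equation}
By \eqref{io}, this holds for arbitrarily large $k$.

For fixed $k$, a solution with source $a$ is $k$-admissible once $|a|$ is large and $\bar a$ is close to $-e$. So the whole sequence $u^n$ converges, and we define $W_e=W$ as its limit. This also proves the second part of Theorem~\ref{th:cv}, uniformly over the data allowed in $\mathcal S$. A traveling wave with direction $e$ is $k$-admissible for all $k$, so by \eqref{final} it is a time shift of $W_e$.

It remains to see that $W_e$ is a random traveling wave with direction $e$. The solutions with sources $-ne$ in the medium $\tau_x\omega$ are translates of those with sources $x-ne$ in the medium $\omega$. The convergence just proved therefore gives \eqref{stat}. Hence
$$T_W(x+y;\omega)=T_W(x;\omega)+T_W(y;\tau_x\omega),\qquad|T_W(x)|\le C(1+|x|).$$
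The ergodic theorem for such cocycles \cite{BD} states that $T_W(x)=p\cdot x+o(|x|)$ almost surely, where $p\cdot x=\E T_W(x)$. The vector $p$ is parallel to $e$ by isotropy, and $|p|=\mu$ by the proof of Theorem~\ref{th:wave}(i). To find its sign, let $\mathcal T_n\geq0$ be the expected time which $u^n$ needs, from its start, to arrive at $0$. By stationarity and bounded convergence,
$$\mathcal T_{n+1}-\mathcal T_n=\E\,T_{u^n}(e)\longrightarrow\E\,T_W(e)=p\cdot e .$$
This limit cannot be negative, so $p=\mu e$.

Finally, we prove the first part of Theorem~\ref{th:cv}. Translate by $-x$, and apply an isometry which maps $x/|x|$ to $e$. This preserves the law of the medium and the construction of the waves, because $u_0^*$ is radial. It turns $u$ into a solution of $\mathcal S$ with source $-|x|e$, for a value of $\rho_0$ independent of $x$. The almost sure convergence above then gives the convergence in probability.
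\end{proof}

\begin{proof}[Proof of Theorem \ref{th:delay}]
By the same change of variables, we estimate $T(0)$ for a solution with source $a=-ne$ and $t_0=0$, where $n=|x|\to\infty$.

Choose $k$ with $L_k\le n<L_{k+1}$. On $\mathcal A_k$, Lemma~\ref{l:route} with $y=a$ and $i=k$ gives $T(0)\le\mu n+C_K\sqrt N\,n^\chi$ for large $n$. By \eqref{PA}, this proves the upper bound.

For the lower bound, fix a large $M'$ and choose $k$ with $L_{k-1}<M'n\le L_k$. We may assume that $T(0)\le\mu n+n^\chi$. Let $y$ be a predecessor of $0$ at level $k-1$, so that
$$T(y)+(\mu+c_1R_{k-1}^{-2})|y|\le T(0)+o(n^\chi).$$
If $y=a$, then $T(0)-\mu n\ge(c_1M'^{\,\chi-1}-o(1))\,n^\chi$, as required.

Otherwise $y\in O^k$, with $|y|\le2n$ and $T(y)\le2\mu n$. Let $i$ be the least integer with $R_i^{\alpha/d-1}\ge10n$. Then $\Delta_i(y)=o(n^\chi)$, because $Ad/(\alpha-d)<\chi$ and $3d/(\alpha-d)>1-\chi$. A predecessor of $y$ at level $i$ lies in $B(0,6n)$, so by \eqref{dist} it is the source. Hence $T(y)\ge\mu|y-a|-o(n^\chi)$, and
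$$|y|+|y-a|\le n+2n^\chi/\mu .$$
This inequality defines an ellipsoid of volume at most $Cn^{1+(1+\chi)(d-1)/2}$. Since $L_k^{1+(1+\chi)(d-1)/2}=R_k^\alpha$, Lemma~\ref{l:poisson} shows that $O^k$ meets it with probability at most $C/M'$. Letting $M'\to\infty$ completes the proof.
\end{proof}

\end{document}
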